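\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ha}{\mathbb H^n}
\newcommand{\one}{\mathbf 1}
\newcommand{\dT}[1]{\|#1\|_{\T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Dimension-free bounds on the discrete Heisenberg group]{Dimension-free Fefferman--Stein inequalities on the discrete Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dimension-free estimates, discrete maximal functions, Heisenberg group, circle method}
\subjclass[2020]{Primary: 42B25, 43A80. Secondary: 11P55, 46B42}

\begin{document}

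\begin{abstract}
We prove that the Hardy--Littlewood maximal operator over Kor\'anyi balls of all radii in the discrete Heisenberg group $\Z^{2n}\times\Z$ is bounded on $\ell^p(\ell^q)$ for all $1<p,q<\infty$, with a constant independent of $n$. The space $\ell^q$ may be replaced by any UMD lattice. The main step is a dimension-free bound for the discrete Nevo--Thangavelu spherical maximal function. As a consequence, the recent dimension-free bound for Euclidean balls in $\Z^d$ also holds for vector-valued functions.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Stein (see \cite{SS}), the centred Hardy--Littlewood maximal operator over Euclidean balls is bounded on $L^p(\R^d)$, $1<p\le\infty$, with a constant independent of $d$. Much of the later work asks whether this survives a change of setting. Bourgain \cite{B86} replaced the ball by a symmetric convex body. Zienkiewicz \cite{Z} replaced $\R^d$ by the Heisenberg group. Deleaval and Kriegler \cite{DK} proved a dimension-free form of the vector-valued inequality of Fefferman and Stein \cite{FS}. Ganguly and Ghosh \cite{GG} combined the last two results and obtained dimension-free Fefferman--Stein inequalities on the Heisenberg group.

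The discrete setting is considerably harder. A discrete estimate implies its continuous counterpart, by letting the mesh tend to zero. The converse fails: Bourgain, Mirek, Stein and Wr\'obel \cite{BMSW1} found ellipsoids whose constants in $\Z^d$ are unbounded, although in $\R^d$ every ellipsoid behaves like the ball. Moreover, the proofs in \cite{SS,Z,DK,GG} average over rotations, and a lattice has too few of these. Stein's question about Euclidean balls in $\Z^d$ was first answered for dyadic radii \cite{BMSW2,MSzW1} and for small radii \cite{NW}. It was settled only in 2026 by Hormozi, Niksi\'nski and Wr\'obel; see also Jin and Su \cite{JS}.

\begin{theorem}[\cite{HNW}]\label{HNW}
For $1<p<\infty$, the maximal operator of the averages over the sets $\{x\in\Z^d:|x|\le R\}$, $R>0$, is bounded on $\ell^p(\Z^d)$ uniformly in $d$.
\end{theorem}

The same paper proves a dimension-free bound for discrete spheres when $p\ge2$. These results are commutative and scalar-valued. Our aim is to prove a theorem which is at once discrete, non-commutative and vector-valued.

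Let $\Ha=\R^{2n}\times\R$, with the product
\[
(x,t)(x',t')=(x+x',\,t+t'+\omega(x,x')),\qquad
\omega(x,x')=\sum_{j=1}^n(x_jx'_{n+j}-x_{n+j}x'_j).
\]
The discrete Heisenberg group is the subgroup $\Gamma_n=\Z^{2n}\times\Z$. Its Kor\'anyi balls and its maximal function are
\[
B_R=\{(x,t)\in\Gamma_n:|x|^4+t^2\le R^4\},\qquad
\mathcal Mf(g)=\sup_{R>0}\frac1{\#B_R}\sum_{h\in B_R}|f(gh)|.
\]

\begin{theorem}\label{main1}
Let $1<p,q<\infty$. There is a constant $C(p,q)$ such that, for every $n\ge1$ and every sequence $(f_j)$ of functions on $\Gamma_n$,
\[
\Bigl\|\Bigl(\sum_j|\mathcal Mf_j|^q\Bigr)^{1/q}\Bigr\|_{\ell^p(\Gamma_n)}
\le C(p,q)\Bigl\|\Bigl(\sum_j|f_j|^q\Bigr)^{1/q}\Bigr\|_{\ell^p(\Gamma_n)}.
\]
\end{theorem}

As far as we know, this is new even for a single function and $p=2$. More generally, let $E$ be a UMD lattice, that is, a Banach function space over a $\sigma$-finite measure space $\Omega$ which has the UMD property. Absolute values and suprema of $E$-valued functions are taken pointwise on $\Omega$.

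\begin{theorem}\label{main2}
Let $1<p<\infty$ and let $E$ be a UMD lattice. There is a constant $C(p,E)$ such that, for every $n\ge1$,
\[
\|\mathcal Mf\|_{\ell^p(\Gamma_n;E)}\le C(p,E)\|f\|_{\ell^p(\Gamma_n;E)}.
\]
\end{theorem}

As in \cite{Z,GG}, balls are controlled by horizontal spheres. For $n\ge2$ and integers $m\ge0$, put
\[
A_mf(g)=\frac1{\nu_m}\sum_{x\in\Z^{2n},\ |x|^2=m}f(g\cdot(x,0)),\qquad
M_Sf=\sup_{m\ge0}|A_mf|,
\]
where $\nu_m$ is the number of terms. This is the discrete analogue of the maximal function of Nevo and Thangavelu \cite{NeT}. It is much more singular than $\mathcal M$, because it does not average over the centre. Our strongest result is the following.

\begin{theorem}\label{sph}
Let $1<p<\infty$ and let $E$ be a UMD lattice. There are $n_0(p,E)$ and $C(p,E)$ such that, for every $n\ge n_0(p,E)$,
\[
\|M_Sf\|_{\ell^p(\Gamma_n;E)}\le C(p,E)\|f\|_{\ell^p(\Gamma_n;E)}.
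\]
\end{theorem}

Some restriction on $n$ is necessary. Indeed $\|M_S\delta_e\|_p^p=\sum_m\nu_m^{1-p}$, and this diverges when $n(p-1)\le1$. Passing to the quotient by the centre gives a vector-valued form of Theorem \ref{HNW}.

\begin{cor}\label{corZ}
Let $1<p<\infty$ and let $E$ be a UMD lattice. The maximal operator of Theorem \ref{HNW} is bounded on $\ell^p(\Z^d;E)$ uniformly in $d\ge1$. The discrete spherical maximal operator is bounded on $\ell^p(\Z^{2n};E)$ uniformly in $n\ge n_0(p,E)$.
\end{cor}

We now describe the proof of Theorem \ref{sph}. A discrete sphere is a discrete Gaussian conditioned on $|x|^2=m$. It is therefore an integral of Gaussians twisted by $e^{2\pi i\alpha|x|^2}$. There are three steps.

First, Jacobi's triple product writes the discrete Gaussians on $\Z^d$ as an average of martingales. Doob's inequality then gives a lattice-valued bound, which we pass on to spheres in $\Z^d$ with $m\le d^{100}$.

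Second, let $m\le n^{100}$. On $\Gamma_n$, an uncertainty principle shows that $A_m$ is negligible at central frequencies much further than $1/m$ from $\frac12\Z$. We may thus average over the centre, at a scale slightly smaller than $m$. This averaging absorbs the error made in splitting a horizontal vector into two Lagrangian parts, whose typical size is at most $m/\sqrt n$. The problem then reduces to two copies of $\Z^n$.

Third, for $m>n^{100}$ we use the circle method simultaneously in $\alpha$ and in the central frequency. Each major arc factors into a non-commutative Gauss sum and a thickened sphere on a sublattice. The latter is controlled by the continuous theorem of \cite{GG}. The Gauss sums decay like a power proportional to $n$, which allows us to sum the arcs by the triangle inequality.

Several of these tools have a history. The saddle-point count of lattice points in high dimensions goes back to Mazo and Odlyzko \cite{MO}, and was applied to maximal functions in \cite{NW}. The scalar bound for discrete Gaussians is due to Mirek, Szarek and Wr\'obel \cite{MSzW2}. The use of random products of commuting conditional expectations follows Pisier \cite{P}. The factorisation on major arcs is modelled on Magyar, Stein and Wainger \cite{MSW}; see \cite{IMMS} for the circle method on nilpotent groups. Interpolating a strong $\ell^2$ bound against a crude lattice-valued bound is the strategy of \cite{DK,GG}.

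We write $e(s)=e^{2\pi is}$, $\T=\R/\Z$, and $\dT{s}$ for the distance from $s$ to $\Z$. The constants $c,C$, and those implicit in $\lesssim$ and $\approx$, depend at most on $p$ and $E$. In scalar $\ell^2$ estimates and kernel estimates they are absolute.

\section{Preliminaries}

\subsection{Structure of the discrete Heisenberg group}
Put $\pi(h)f(g)=f(gh)$. For $\mu\in\ell^1(\Gamma_n)$, the operator $\pi(\mu)=\sum_h\mu(h)\pi(h)$ is said to have kernel $\mu$. We have $\pi(\mu)\pi(\mu')=\pi(\mu*\mu')$. Let $M_c$ denote the centred one-dimensional Hardy--Littlewood maximal operator along the centre of $\Gamma_n$.

Fourier series in $t$ decompose $\ell^2(\Gamma_n)$ as a direct integral over $\theta\in\T$. On the fibre at $\theta$ we have $\pi(0,t)=e(\theta t)$, and the unitaries $V(x)=\pi(x,0)$ satisfy
\begin{equation}\label{weyl}
V(x)V(x')=e(\theta\omega(x,x'))V(x+x').
\end{equation}
The $n$ coordinate planes $(x_j,x_{n+j})$ are mutually $\omega$-orthogonal. So $V(x)$ is the product of $n$ commuting factors, one for each plane, and each factor satisfies \eqref{weyl} with $n=1$. We identify a function of $\theta$ with the operator that multiplies by it on each fibre.

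Fix an even smooth function $0\le\chi\le1$, equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. For $L\ge1$ put
\[
\chi_L(\beta)=\sum_{l\in\Z}\chi(L(\beta-l)),\qquad
\kappa_L(s)=L^{-1}\widehat\chi(s/L),\qquad
k_L(s)=L^{-1}(1+|s|/L)^{-2}.
\]
Then $\chi_L(\beta)=\sum_{s\in\Z}\kappa_L(s)e(s\beta)$ and $|\kappa_L|+L|\kappa_L'|\lesssim k_L$.

\subsection{UMD lattices and the continuous theory}
Let $1<p<\infty$ and let $E$ be a UMD lattice. We use the following results of Bourgain \cite{B84} and Rubio de Francia \cite{RdF}.
\begin{enumerate}[(L1)]
\item The lattice maximal function of dyadic martingales is bounded on $L^p(E)$. So are the Hardy--Littlewood maximal operators of $\R^d$ and $\Z^d$, for each fixed $d$.
\item For all $r>1$ close enough to $1$, the space $E^r=\{h:|h|^{1/r}\in E\}$ is, up to an equivalent norm, a UMD lattice.
\item $E=[E_0,L^2(\Omega)]_\eta$ for some UMD lattice $E_0$ and some $0<\eta<1$.
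\end{enumerate}
By reiteration, $\eta$ may be taken so small that $\frac1p=\frac{1-\eta}{p_0}+\frac\eta2$ with $1<p_0<\infty$. We fix such $\eta,p_0,E_0$.

For a family of convolution operators $T_i$ on $\Gamma_n$ or $\Z^d$, let $\mathcal N_{p,E}$ be the norm of $f\mapsto\sup_i|T_if|$ on $\ell^p(E)$, and let $\mathcal N_2$ be its norm on scalar $\ell^2$. By monotone convergence it is enough to consider finite families. Complex interpolation of the linear map $f\mapsto(T_if)_i$ gives
\begin{equation}\label{interp}
\mathcal N_{p,E}\lesssim\mathcal N_{p_0,E_0}^{1-\eta}\,\mathcal N_2^{\eta}.
\end{equation}
In particular, a single operator $T$ with kernel $\mu$ satisfies
\begin{equation}\label{interp1}
\|T\|_{\ell^p(E)\to\ell^p(E)}\lesssim\|\mu\|_1^{1-\eta}\|T\|_{\ell^2\to\ell^2}^\eta.
\end{equation}

We also need the continuous theorem. The group law in \cite{GG} differs from ours by a rescaling of $t$, which does not affect the statement.

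\begin{theorem}[{\cite[Theorem 1.3 and its proof]{GG}}]\label{cont}
For every $n$, the Hardy--Littlewood maximal operator over Kor\'anyi balls is bounded on $L^p(\Ha;E)$. There are $n_1$ and $C$, depending only on $p$ and $E$, such that for $n\ge n_1$ the operator
\[
F\mapsto\sup_{s>0}\Bigl|\int_{S^{2n-1}}F(g\cdot(sx,0))\,d\sigma(x)\Bigr|
\]
has norm at most $C$ on $L^p(\Ha;E)$. Here $\sigma$ is normalised surface measure.
\end{theorem}

Suppose that $\Psi_i(x,t)=a_i(|x|)b_i(|t|)$, where $a_i,b_i\ge0$, each $b_i$ is non-increasing, and $\int\Psi_i\lesssim1$. Polar coordinates, Theorem \ref{cont} and (L1) give, for $n\ge n_1$,
\begin{equation}\label{cont2}
\Bigl\|\sup_i\int_{\Ha}|F(\cdot\,h)|\Psi_i(h)\,dh\Bigr\|_{L^p(\Ha;E)}\lesssim\|F\|_{L^p(\Ha;E)}.
\end{equation}

\subsection{Discrete Gaussians}
For $\operatorname{Re}z>0$ let $\vartheta(z,\xi)=\sum_{k\in\Z}e^{-zk^2}e(k\xi)$ and $\vartheta(z)=\vartheta(z,0)$. For $\tau>0$ consider the probability measures $\gamma_\tau(k)=e^{-\tau k^2}/\vartheta(\tau)$ on $\Z$ and $g_\tau=\gamma_\tau^{\otimes d}$ on $\Z^d$. We attach to $\tau$ the numbers
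\[
\lambda=\max(1,1/\tau),\qquad u=e^{-\tau},\qquad v=\sum_kk^2\gamma_\tau(k).
\]
If $k$ has law $\gamma_\tau$, then
\begin{equation}\label{mom}
v\approx u\lambda,\qquad\EE(k^2-v)^2\approx u\lambda^2,\qquad\EE|k^2-v|^3\lesssim u\lambda^3.
\end{equation}
For $\tau\ge1$ the terms $k=0,\pm1$ dominate these sums, and for $\tau\le1$ one compares them with integrals.

Jacobi's triple product identity shows that $\vartheta(z)\ne0$ and that
\begin{equation}\label{jacobi}
\frac{\vartheta(z,\xi)}{\vartheta(z)}=\prod_{l\ge1\text{ odd}}\bigl(1-U_l(z)\sin^2\pi\xi\bigr),\qquad
U_l(z)=\frac{4e^{-lz}}{(1+e^{-lz})^2}.
\end{equation}
Each $U_l(\tau)$ lies in $(0,1)$ and decreases in $\tau$. Comparing the coefficients of $\xi^2$ gives $\sum_lU_l(\tau)=2v$.

Let $G_z$ be convolution on $\Z^d$ with $\vartheta(z)^{-d}e^{-z|x|^2}$. Its multiplier is $\widehat G_z(\xi)=\prod_j\vartheta(z,\xi_j)/\vartheta(z)$. Put $X(\xi)=\sum_j\sin^2\pi\xi_j$.

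\begin{lemma}\label{sector}
There is an absolute constant $c_0\in(0,\frac14)$ such that, for all $d\ge1$, $\tau>0$ and $|z-\tau|\le c_0/\lambda$,
\[
|\widehat G_z(\xi)|\le e^{-vX(\xi)},\qquad|\widehat G_z(\xi)-1|\le e^{3vX(\xi)}-1.
\]
\end{lemma}

\begin{proof}
On the disc $|z-\tau|\le1/(4\lambda)$ we have $|\operatorname{Im}z|\le\operatorname{Re}z$. So either $|e^{-lz}|\le\frac12$ or $\operatorname{Re}e^{-lz}>0$, and in both cases $|1+e^{-lz}|\ge\frac12$. Hence
\[
\sum_l|U_l'(z)|\lesssim\sum_lle^{-l\operatorname{Re}z}\lesssim u\lambda^2\approx v\lambda.
\]
If $c_0$ is small, it follows that $\sum_l|U_l(z)-U_l(\tau)|\le v$, and therefore $\sum_l|U_l(z)|\le3v$. For $0\le s\le1$,
\[
|1-sU_l(z)|\le\exp\bigl(-sU_l(\tau)+s|U_l(z)-U_l(\tau)|\bigr).
\]
This and \eqref{jacobi} give the first bound. The second follows from $|\prod(1+a_i)-1|\le\exp(\sum|a_i|)-1$.
\end{proof}

We fix $c_1=c_0/(16\pi)$ for the rest of the paper.

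\subsection{Gaussian decomposition of spherical means}
We first estimate a twisted Gaussian in one symplectic plane. Put
\[
H(\beta)=\min_{N\ge1}\bigl(N+\lambda\dT{N\beta}\bigr).
\]

\begin{lemma}\label{block}
Let $V(x)$, $x\in\Z^2$, be unitaries satisfying \eqref{weyl}, and let
\[
\Theta=\sum_{x\in\Z^2}g_\tau(x)e(\alpha|x|^2)V(x).
\]
\begin{enumerate}[\rm(i)]
\item For all $\tau>0$,
$\|\Theta\|\le1-cu\bigl(\min(1,\lambda\dT{2\alpha})^2+\min(1,\lambda\dT{2\theta})\bigr)$.
\item For $\tau\le1$, $\|\Theta\|^2\lesssim1/\max(H(\alpha),H(\theta))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R_x=e(\alpha|x|^2)V(x)$. Then
\begin{equation}\label{RR}
R_x^*R_{x+h}=e\bigl(\alpha|h|^2+2\alpha x\cdot h-\theta\omega(x,h)\bigr)V(h).
\end{equation}

(i) Let $1\le\ell\le\sqrt\lambda$ be an integer, let $h=\ell e_1$, and let $h'$ be $-\ell e_1$ or $\ell e_2$. Put
\[
a(x)=\tfrac13\min\bigl(g_\tau(x),g_\tau(x+h),g_\tau(x+h')\bigr).
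\]
Then $\sum_xa(x)\gtrsim u$: use $x=0$ if $\tau\ge1$, and all $|x|\le\sqrt\lambda$ if $\tau\le1$. Since $g_\tau\ge a+a(\cdot-h)+a(\cdot-h')$, the triangle inequality gives
\[
\|\Theta\|\le1-\sum_xa(x)\bigl(3-\|I+U+U'\|\bigr),\qquad
U=R_x^*R_{x+h},\quad U'=R_x^*R_{x+h'}.
\]
For a unit vector $w$ put $b=\|Uw-w\|$ and $b'=\|U'w-w\|$. Then $\|w+Uw+U'w\|^2\le9-b^2-b'^2$. So we need a lower bound for $b^2+b'^2$.

If $h'=-\ell e_1$, then $UU'=e(2\alpha\ell^2)I$ by \eqref{RR}. Hence $|e(2\alpha\ell^2)-1|\le b+b'$, and $b^2+b'^2\gtrsim\dT{2\alpha\ell^2}^2$.

If $h'=\ell e_2$, then $UU'=e(2\theta\ell^2)U'U$. The commutator of $U$ and $U'$ equals that of $U-I$ and $U'-I$. Therefore
\[
|e(2\theta\ell^2)-1|\,(1-b-b')\le|\langle(UU'-U'U)w,w\rangle|\le2bb',
\]
and $b^2+b'^2\gtrsim\dT{2\theta\ell^2}$.

Given $\beta$, take for $\ell$ the largest power of $2$ with $\ell^2\le\lambda$ and $\ell^2\dT\beta\le\frac12$. Then $\dT{\beta\ell^2}\gtrsim\min(1,\lambda\dT\beta)$. Use $\beta=2\alpha$ in the first case and $\beta=2\theta$ in the second, and average the two resulting bounds.

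(ii) We have $g_\tau(x)g_\tau(x+h)=\vartheta(\tau)^{-4}e^{-\tau|h|^2/2}e^{-2\tau|x+h/2|^2}$ and $\vartheta(\tau)\approx\sqrt\lambda$. Expand $\Theta^*\Theta$ by \eqref{RR}. Apply Poisson summation in $x_1$ and bound the sum in $x_2$ trivially. This gives
\[
\|\Theta\|^2\lesssim\frac1\lambda\sum_{h_1,h_2,l\in\Z}\exp\Bigl(-\frac{h_1^2+h_2^2}{2\lambda}-\lambda(2\alpha h_1-\theta h_2-l)^2\Bigr).
\]
For $\beta\in\R$ consider the unimodular lattice
\[
\bigl\{\bigl(h/\sqrt\lambda,\ \sqrt\lambda\,(\beta h-l)\bigr):h,l\in\Z\bigr\}.
\]
Let $a\le2$ be the length of its shortest non-zero vector. Dirichlet's theorem gives $H(\beta)\lesssim\sqrt\lambda$, and it follows that $a\gtrsim H(\beta)/\sqrt\lambda$. The lattice lies on parallel lines at distance $1/a$, with spacing $a$ on each line. So the sum of $e^{-|w|^2/2}$ over any translate of it is $O(1/a)$.

Summing first over $(h_1,l)$ now gives $\|\Theta\|^2\lesssim1/H(2\alpha)\le2/H(\alpha)$. Summing first over $(h_2,l)$ gives $\|\Theta\|^2\lesssim1/H(\theta)$.
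\end{proof}

Let $\varphi(\alpha,\xi)=\sum_k\gamma_\tau(k)e(\alpha k^2+\xi k)$. The choice $\theta=0$, $V(x)=e(\xi(x_1+x_2))$ gives $\Theta=\varphi(\alpha,\xi)^2$. Thus
\begin{equation}\label{phi}
|\varphi(\alpha,\xi)|\le\exp\bigl(-cu\min(1,\lambda\dT{2\alpha})^2\bigr),\qquad
\int_\T|\varphi(\alpha,0)|^{12}\,d\alpha\lesssim\frac1\lambda.
\end{equation}
The second bound is trivial for $\tau\ge1$. For $\tau\le1$ it holds because $|\varphi|^{12}\lesssim H(\alpha)^{-3}$ and the set $\{H\le R\}$ has measure at most $2R^2/\lambda$.

Given $d$ and an integer $m\ge1$, we always choose $\tau=\tau_m$ so that $dv=m$. This is possible since $v$ decreases continuously from $\infty$ to $0$. Put $D=du$ and $P_m=g_\tau(\{|x|^2=m\})$. By \eqref{mom},
\begin{equation}\label{scales}
D\lambda\approx m,\qquad D\approx\min(m,d).
\end{equation}

\begin{lemma}\label{llt}
There is an absolute constant $d_0$ such that $P_m^{-1}\lesssim\lambda\sqrt D$ for all $d\ge d_0$ and $m\ge1$.
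\end{lemma}

\begin{proof}
We have $P_m=\int_\T\bigl(e(-v\alpha)\varphi(\alpha,0)\bigr)^d\,d\alpha$. Let $b^2=\EE(k^2-v)^2$, so that $b\sqrt d\approx\lambda\sqrt D$.

On $|\alpha|\le c_1/\lambda$ substitute $\alpha=s/(b\sqrt d)$. By \eqref{mom} the integrand is
\[
\Bigl(1-\frac{2\pi^2s^2}d+O\Bigl(\frac{|s|^3}{d\sqrt D}\Bigr)\Bigr)^d,
\]
and by \eqref{phi} its modulus is at most $e^{-cs^2}$. By dominated convergence, this arc contributes $((2\pi)^{-1/2}+o(1))/(b\sqrt d)$ as $D\to\infty$, uniformly in the other parameters.

On the rest of $\T$ we have $|\varphi(\alpha,0)|\le e^{-cu}$. This follows from \eqref{phi} unless $\alpha=\frac12+\alpha'$ with $|\alpha'|\le c_1/\lambda$. In that case put $z=\tau-2\pi i\alpha'$. Then $|\varphi(\alpha,0)|=|\vartheta(z,\frac12)|/\vartheta(\tau)\le e^{-v}$ by Lemma \ref{sector}, since $|\vartheta(z)|\le\vartheta(\tau)$. By the second bound in \eqref{phi}, the rest of $\T$ contributes $O(e^{-cD}/\lambda)$. This proves the lemma when $D$ exceeds an absolute constant $D_0$.

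If $D\le D_0$ and $d$ is large, then $\lambda=1$ and $m\approx D\approx1$. Also $\gamma_\tau(0)\ge1-m/d$ and $\gamma_\tau(1)\gtrsim m/d$. Hence $P_m\ge\binom dm\gamma_\tau(1)^m\gamma_\tau(0)^{d-m}\gtrsim1$.
\end{proof}

The uniform probability measure on $\{x\in\Z^d:|x|^2=m\}$ equals
\begin{equation}\label{decomp}
\frac1{P_m}\int_\T e(-m\alpha)\,g_\tau(x)e(\alpha|x|^2)\,d\alpha.
\end{equation}
Taking $d=2n$, we obtain on $\Gamma_n$
\begin{equation}\label{decompH}
A_m=\frac1{P_m}\int_\T e(-m\alpha)T_\alpha\,d\alpha,\qquad
T_\alpha=\sum_{x\in\Z^{2n}}g_\tau(x)e(\alpha|x|^2)\pi(x,0).
\end{equation}
On each fibre, $T_\alpha$ is a product of $n$ operators of the form $\Theta$ in Lemma \ref{block}.

\section{Proof of main results}

\subsection{Gaussians and spheres in $\Z^d$}

\begin{lemma}\label{mart}
For all $d\ge1$, we have $\bigl\|\sup_{\tau>0}|G_\tau f|\bigr\|_{\ell^p(\Z^d;E)}\lesssim\|f\|_{\ell^p(\Z^d;E)}$.
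\end{lemma}

\begin{proof}
It suffices to treat finitely many $\tau$. We may also truncate the product \eqref{jacobi} to $l\le l_0$, provided that the bound is uniform in $l_0$. Indeed, the truncated kernels are probability measures which converge to $g_\tau$ in $\ell^1$.

Let $I$ be the set of pairs $i=(j,l)$ with $1\le j\le d$ and $l\le l_0$ odd. Let $\varepsilon$ be uniformly distributed on $\{0,1\}^I$, and put
\[
S(\varepsilon)=\sum_{(j,l)\in I}\varepsilon_{j,l}\,e_j,\qquad F(x,\varepsilon)=f(x+S(\varepsilon)).
\]
For $J\subset I$, let $\EE_J$ average over the variables $\varepsilon_i$, $i\in J$. The operator which takes $f$ to
\[
x\mapsto\EE_\varepsilon\,(\EE_JF)(x-S(\varepsilon),\varepsilon)
\]
is a convolution, with multiplier $\prod_{(j,l)\in J}\cos^2\pi\xi_j$.

Let $\zeta_i$, $i\in I$, be independent and uniform on $[0,1]$, and set $J_\tau=\{(j,l):\zeta_{j,l}\le U_l(\tau)\}$. The expectation of the last multiplier with $J=J_\tau$ is $\prod_{(j,l)\in I}(1-U_l(\tau)\sin^2\pi\xi_j)$. So the truncated operator is
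\[
G_\tau f(x)=\EE_\zeta\EE_\varepsilon\,(\EE_{J_\tau}F)(x-S(\varepsilon),\varepsilon).
\]
For fixed $\zeta$, the sets $J_\tau$ decrease with $\tau$. Hence, for fixed $x$ and $\zeta$, the functions $\EE_{J_\tau}F(x,\cdot)$ are terms of a dyadic martingale. By Jensen's inequality, translation invariance and (L1),
\[
\sum_x\bigl\|\sup_\tau|G_\tau f(x)|\bigr\|_E^p
\le\EE_\zeta\sum_x\EE_\varepsilon\bigl\|\sup_\tau|\EE_{J_\tau}F(x,\varepsilon)|\bigr\|_E^p
\lesssim\sum_x\EE_\varepsilon\|F(x,\varepsilon)\|_E^p.
\]
The right side equals $\|f\|_{\ell^p(\Z^d;E)}^p$.
\end{proof}

\begin{lemma}\label{complex}
Let $\Sigma=\{z:\operatorname{Re}z>0,\ |\operatorname{Im}z|\le\frac{c_0}8\min(1,\operatorname{Re}z)\}$. Then $\bigl\|\sup_{z\in\Sigma}|G_zf|\bigr\|_{\ell^2(\Z^d)}\lesssim\|f\|_{\ell^2(\Z^d)}$.
\end{lemma}

\begin{proof}
Put $t_k=(1+c_0/8)^k$ for $k\le0$ and $t_k=1+kc_0/8$ for $k\ge0$. Let $\lambda_k,v_k$ be the values of $\lambda,v$ at $\tau=t_k$. The discs $\Delta_k$ with centres $t_k$ and radii $c_0/(2\lambda_k)$ cover $\Sigma$. Since $G_zf(x)$ is holomorphic in $z$, the mean value inequality gives
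\[
\sup_{z\in\Sigma}|G_zf|^2\lesssim\sup_k|G_{t_k}f|^2+\sum_k\frac1{|2\Delta_k|}\int_{2\Delta_k}|G_zf-G_{t_k}f|^2\,dA(z).
\]
The first term is controlled by Lemma \ref{mart}. On $2\Delta_k$, Lemma \ref{sector} gives
\[
|\widehat G_z-\widehat G_{t_k}|\lesssim\min\bigl(v_kX,(v_kX)^{-1}\bigr).
\]
As $v_k\approx\lambda_ke^{-t_k}$ is comparable to a lacunary sequence, the squares of these bounds have a bounded sum. Plancherel's theorem finishes the proof.
\end{proof}

Let $\sigma_m$ denote the average over the sphere $\{|x|^2=m\}$ in $\Z^d$.

\begin{prop}\label{abelian}
For $d\ge d_0$, we have
$\bigl\|\sup_{0\le m\le d^{100}}|\sigma_mf|\bigr\|_{\ell^p(\Z^d;E)}\lesssim\|f\|_{\ell^p(\Z^d;E)}$.
\end{prop}

\begin{proof}
We may take $m\ge1$. Let $T_{m,\alpha}$ be convolution with $g_{\tau_m}(x)e(\alpha|x|^2)$. Split the integral \eqref{decomp} into the two arcs of radius $c_1/\lambda$ about $0$ and $\frac12$, and the remainder.

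On the remainder, $\|T_{m,\alpha}\|_{\ell^2\to\ell^2}\le e^{-cD}$ by \eqref{phi}. By \eqref{interp1} and Lemma \ref{llt}, this part of $\sigma_m$ has norm $O(\lambda\sqrt D\,e^{-c\eta D})$ on $\ell^p(E)$. By \eqref{scales}, these norms sum to at most
\[
C\sum_{m\le d}\sqrt m\,e^{-c\eta m}+Cd^{201}e^{-c\eta d}\lesssim1.
\]

We have $e(|x|^2/2)=(-1)^{x_1+\dots+x_d}$. So $T_{m,\alpha+1/2}$ is $T_{m,\alpha}$ conjugated by multiplication by this sign, and it is enough to treat the arc about $0$.

For $s\in\R$, let $T_m^s=T_{m,\alpha}$ with $\alpha=s/(\lambda\sqrt D)$ if $|s|\le c_1\sqrt D$, and let $T_m^s=0$ otherwise. By Lemma \ref{llt}, the contribution of the arc is at most
\[
C\int_\R\sup_m|T_m^sf|\,ds.
\]
Since $|T_m^sf|\le G_{\tau_m}|f|$, Lemma \ref{mart} gives $\mathcal N_{p_0,E_0}\lesssim1$ for the family $(T_m^s)_m$. On the other hand, $T_{m,\alpha}=\varphi(\alpha,0)^dG_z$ with $z=\tau_m-2\pi i\alpha\in\Sigma$, and $|\varphi(\alpha,0)|^d\le e^{-cs^2}$ by \eqref{phi}. So $\mathcal N_2\lesssim e^{-cs^2}$ by Lemma \ref{complex}. By \eqref{interp}, $\mathcal N_{p,E}\lesssim e^{-c\eta s^2}$, which is integrable in $s$.
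\end{proof}

\subsection{Vector-valued spherical maximal function}
From now on $d=2n$, and $n$ is large in terms of $p$ and $E$. Theorem \ref{sph} is the combination of the next two propositions.

\begin{prop}\label{moderate}
We have $\bigl\|\sup_{m\le n^{100}}|A_mf|\bigr\|_{\ell^p(\Gamma_n;E)}\lesssim\|f\|_{\ell^p(\Gamma_n;E)}$.
\end{prop}

\begin{proof}
Choose $1<r<\min(p,2)$ as in (L2). Let $r'>2$ be the conjugate exponent and put $\epsilon=1/r'$. Set $L=\max(1,mn^{-\epsilon})$. Let $K_m=I$ if $m\le n^\epsilon$, and $K_m=\chi_L(2\theta)$ otherwise. In both cases the kernel of $K_m$ is supported on the centre and is $O(k_L(t))$.

\emph{The operators $A_m(I-K_m)$.} These vanish unless $m>n^\epsilon$. In that case $\dT{2\theta}\ge1/(4L)$ wherever $1-\chi_L(2\theta)\ne0$. On these fibres, Lemma \ref{block}(i) and \eqref{scales} give, for all $\alpha$,
\[
\|T_\alpha\|\le\exp\bigl(-cD\min(1,\lambda/L)\bigr)\le\exp(-cn^\epsilon).
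\]
By \eqref{decompH} and Lemma \ref{llt}, the $\ell^2$ operator norm of $A_m(I-K_m)$ is $O(n^{101}e^{-cn^\epsilon})$. Its kernel has bounded $\ell^1$ norm. By \eqref{interp1}, the sum over $m\le n^{100}$ of the operator norms on $\ell^p(E)$ is bounded.

\emph{The operators $A_mK_m$.} Write $x=(y,z)$ with $y,z\in\Z^n$. Then
\[
(y,z,t)=(y,0,0)\,(0,z,0)\,(0,0,t-y\cdot z).
\]
For $s\in\Z$, the function $t\mapsto k_L(t+s)$ has an even majorant which is non-increasing in $|t|$ and has sum $O(1+|s|/L)$. Hence
\begin{equation}\label{split}
|A_mK_mf(g)|\lesssim\EE\Bigl[\Bigl(1+\frac{|y\cdot z|}L\Bigr)\,M_cf\bigl(g\,(y,0,0)(0,z,0)\bigr)\Bigr],
\end{equation}
where $(y,z)$ is uniformly distributed on $\{|y|^2+|z|^2=m\}$.

Conditionally on $|y|$ and $|z|$, the vectors $y$ and $z$ are independent and uniform on spheres in $\Z^n$. Their laws are invariant under permutations and sign changes of the coordinates. So $\EE(y\cdot z)^2=\EE|y|^2|z|^2/n\le m^2/n$. Since also $|y\cdot z|\le m$,
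\[
\EE\Bigl(\frac{|y\cdot z|}L\Bigr)^{r'}\le\frac1n\Bigl(\frac mL\Bigr)^{r'}\le n^{\epsilon r'-1}=1.
\]

Let $M'$ and $M''$ be the maximal operators of Proposition \ref{abelian}, in dimension $n$, acting along the subgroups $\{(y,0,0)\}$ and $\{(0,z,0)\}$. Apply H\"older's inequality to \eqref{split} and condition on $|y|,|z|$ again. We obtain
\[
\sup_{m\le n^{100}}|A_mK_mf|\lesssim\bigl(M'M''\bigl[(M_cf)^r\bigr]\bigr)^{1/r}.
\]
Proposition \ref{abelian}, applied on each left coset, shows that $M'$ and $M''$ are bounded on $\ell^{p/r}(\Gamma_n;E^r)$ uniformly in $n$. The operator $M_c$ is bounded on $\ell^p(\Gamma_n;E)$ by (L1). This proves the proposition.
\end{proof}

\begin{prop}\label{large}
We have $\bigl\|\sup_{m>n^{100}}|A_mf|\bigr\|_{\ell^p(\Gamma_n;E)}\lesssim\|f\|_{\ell^p(\Gamma_n;E)}$.
\end{prop}

\begin{proof}
Put $\delta=1/25$ and, for $m>n^{100}$,
\[
Q=m^\delta,\qquad L=m^{1-\delta},\qquad L_1=m^{1-\delta/2}.
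\]
Then $n\le m^{\delta/4}$, $\lambda=1/\tau\approx m/n$ and $\tau L_1\lesssim1$. By Lemma \ref{llt}, $P_m^{-1}\lesssim\sqrt n/\tau\lesssim m$.

\emph{Step 1: minor arcs.} Let $\mathcal R_m$ be the set of rationals in $[0,1)$ with denominator at most $Q$, and let
\[
\Phi(\beta)=\sum_{\rho\in\mathcal R_m}\chi_L(\beta-\rho).
\]
There are at most $Q^2$ terms, and their supports are disjoint. So $0\le\Phi\le1$. If $\Phi(\beta)\ne1$, then $\dT{N\beta}\ge1/(4L)$ for all $N\le Q$, and therefore
\[
H(\beta)\ge\min\bigl(Q,\lambda/(4L)\bigr)\gtrsim m^{3\delta/4}.
\]
Let $A_m'$ be obtained by inserting the factor $\Phi(\alpha)\Phi(\theta)$ in \eqref{decompH}. Wherever this factor differs from $1$, Lemma \ref{block}(ii) gives $\|T_\alpha\|\le m^{-n\delta/4}$. Hence
\[
\|A_m-A_m'\|_{\ell^2\to\ell^2}\lesssim m^{1-n\delta/4}.
\]
The kernel of $A_m'$ is
\begin{equation}\label{major}
\sum_{\rho,\rho'\in\mathcal R_m}e\bigl(\rho(|x|^2-m)-\rho't\bigr)\,P_m^{-1}g_\tau(x)\,\kappa_L(|x|^2-m)\,\kappa_L(t).
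\end{equation}
It has $\ell^1$ norm $O(m^2)$. By \eqref{interp1}, $A_m-A_m'$ has norm $O(m^{2-\eta n\delta/4})$ on $\ell^p(E)$. This is summable in $m$, uniformly for $n\ge16/(\eta\delta)$.

Next multiply \eqref{major} by $\chi((|x|^2-m)/L_1)$. Since $\widehat\chi$ is a Schwartz function and $L_1/L=m^{\delta/2}$, this changes the kernel by $O(m^{-2})$ in $\ell^1$, which is also summable. We have $P_m^{-1}g_\tau(x)=\nu_m^{-1}e^{-\tau(|x|^2-m)}$. So it remains to bound the maximal operator of the kernels $\sum_{\rho,\rho'\in\mathcal R_m}\mu_m^{\rho,\rho'}$, where
\begin{align*}
\mu_m^{\rho,\rho'}(x,t)&=e\bigl(\rho(|x|^2-m)-\rho't\bigr)\,w_m(x,t),\\
w_m(x,t)&=\nu_m^{-1}F_m(|x|^2-m)\,\kappa_L(t),\\
F_m(s)&=e^{-\tau s}\kappa_L(s)\chi(s/L_1).
\end{align*}
The function $F_m$ is supported in $|s|\le L_1/2$ and satisfies $|F_m|+L|F_m'|\lesssim k_L$.

\emph{Step 2: thickened spheres on sublattices.} Define on $\Ha$
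\[
\Psi_m(x,t)=\nu_m^{-1}k_L(|x|^2-m)\,k_L(t)\,\one\bigl\{\bigl||x|^2-m\bigr|\le L_1\bigr\},
\]
and define $\widetilde\Psi_m$ in the same way with $2L_1$ in place of $L_1$. Then $|w_m|\lesssim\Psi_m$.

Call an element of $\Ha$ \emph{small} if all its coordinates have modulus at most $m^{4\delta}$. Its horizontal part then has length at most $m^{5\delta}$. If $a,b$ are small, $|x|^2\le2m$ and $(x',t')=a^{-1}(x,t)b$, then
\begin{equation}\label{move}
\bigl||x'|^2-|x|^2\bigr|+|t'-t|\lesssim m^{1/2+5\delta}=Lm^{-1/2+6\delta}.
\end{equation}
Also $k_L(s)\approx k_L(s')$ when $|s-s'|\le L$. For all $h\in\Ha$ and small $a,b$, it follows that
\begin{equation}\label{stable}
\Psi_m(h)\lesssim\widetilde\Psi_m(a^{-1}hb),\qquad
|w_m(hb)-w_m(h)|\lesssim m^{-1/2+6\delta}\,\Psi_m(h).
\end{equation}
For the second bound, use the mean value theorem, and note that the left side vanishes unless $h$ or $hb$ lies in the support of $w_m$.

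For an integer $N\ge1$ let $\Lambda_N=(N\Z)^d\times\Z$, a subgroup of $\Gamma_n$, and put
\[
\mathfrak M_Nf(g)=\sup_{m>n^{100},\ m^{2\delta}\ge N}N^d\sum_{h\in\Lambda_N}\Psi_m(h)|f(gh)|.
\]
We claim that, uniformly in $N$ and $n$,
\begin{equation}\label{MN}
\|\mathfrak M_Nf\|_{\ell^p(\Gamma_n;E)}\lesssim\|f\|_{\ell^p(\Gamma_n;E)}.
\end{equation}

Working on each left coset, we may suppose that $f$ is defined on $\Lambda_N$. Let $\mathcal F=[0,N)^d\times[0,1)$. Every point of $\Ha$ is uniquely of the form $hb$ with $h\in\Lambda_N$ and $b\in\mathcal F$. Set $F(hb)=|f(h)|$, so that $\|F\|_p^p=N^d\|f\|_p^p$. The elements of $\mathcal F$ are small for every $m$ in the supremum. So for $g\in\Lambda_N$ and $a\in\mathcal F$, \eqref{stable} gives
\[
\int_{\Ha}F(ga\,h')\widetilde\Psi_m(h')\,dh'
=\sum_{h\in\Lambda_N}|f(gh)|\int_{\mathcal F}\widetilde\Psi_m(a^{-1}hb)\,db
\gtrsim N^d\sum_{h\in\Lambda_N}\Psi_m(h)|f(gh)|.
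\]
Thus \eqref{MN} follows from \eqref{cont2}, once we check that $\int\widetilde\Psi_m\lesssim1$.

By Poisson summation, $\vartheta(\tau)\ge(\pi/\tau)^{1/2}$. On the support of $\widetilde\Psi_m$ we therefore have $\nu_m^{-1}\lesssim P_m^{-1}(\tau/\pi)^ne^{-\tau|x|^2}$. Under the Gaussian measure $(\tau/\pi)^ne^{-\tau|x|^2}dx$, the variable $|x|^2$ has density $\tau^ns^{n-1}e^{-\tau s}/(n-1)!$, which is $O(\tau/\sqrt n)$. Hence $\int\widetilde\Psi_m\lesssim P_m^{-1}\tau/\sqrt n\lesssim1$, as required.

\emph{Step 3: Gauss sums.} Let $\rho,\rho'\in[0,1)$ be rationals with least common denominator $N$. Define
\[
S=N^{-2d}\sum_{y\in\{0,\dots,N^2-1\}^d}e(\rho|y|^2)\pi(y,0),\qquad K=\chi_{N^5}(\theta-\rho').
\]
We claim that there is an absolute constant $N_0$ such that
\begin{equation}\label{gauss}
\|SK\|_{\ell^p(E)\to\ell^p(E)}\lesssim N^{-\eta n/4}\qquad(N>N_0).
\end{equation}

On a fibre with $\dT{\theta-\rho'}\le N^{-5}$, the operator $S$ is a product of $n$ factors of the form
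\[
S_1=N^{-4}\sum_{y\in B}e(\rho|y|^2)V(y),\qquad B=\{0,\dots,N^2-1\}^2.
\]
By \eqref{RR},
\[
\|S_1\|^2\le N^{-8}\sum_{|h_1|,|h_2|<N^2}\Bigl|\sum_{y\in B\cap(B-h)}e\bigl(2\rho\,y\cdot h-\theta\omega(y,h)\bigr)\Bigr|.
\]
Replacing $\theta$ by $\rho'$ changes the right side by $O(1/N)$. The inner sum is then a product of two geometric sums, with frequencies $2\rho h_1-\rho'h_2$ and $2\rho h_2+\rho'h_1$ in $N^{-1}\Z$. It has modulus at most $N^3$ unless both frequencies are integers.

The exceptional $h$ form a subgroup containing $N\Z^2$. Its index is at least the order of $(2\rho,\rho')$ in $\T^2$, which is at least $N/2$. So there are $O(N^3)$ exceptional $h$ in the sum, and we conclude that $\|S_1\|^2\lesssim1/N$. For $N>N_0$ this gives $\|S_1\|\le N^{-1/4}$, and so $\|SK\|_{\ell^2\to\ell^2}\le N^{-n/4}$. The kernel of $SK$ has bounded $\ell^1$ norm. Now \eqref{gauss} follows from \eqref{interp1}.

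\emph{Step 4: factorisation and summation.} The pairs $(\rho,\rho')$ with $N\le N_0$ are bounded in number. Since $|\mu_m^{\rho,\rho'}|\lesssim\Psi_m$, they contribute $O(\mathfrak M_1f)$.

Let $\rho,\rho'\in\mathcal R_m$ have $N>N_0$. Note that $N\le m^{2\delta}$. Put
\[
\widetilde\mu(x,t)=N^d\,\one_{\Lambda_N}(x,t)\,e(-\rho m-\rho't)\,w_m(x,t).
\]
If $y\equiv x\pmod N$, then $|y|^2\equiv|x|^2$ and $\omega(x,y)\equiv0\pmod N$. Therefore the kernel of $\pi(\widetilde\mu)S$ is
\[
e\bigl(\rho(|x|^2-m)-\rho't\bigr)\,N^{-d}\sum_{y}w_m\bigl((x,t)(-y,0)\bigr),
\]
where $y$ runs over the $N^d$ points of $\{0,\dots,N^2-1\}^d$ that are congruent to $x$ modulo $N$. Each $(-y,0)$ is small. By \eqref{stable}, this kernel differs from $\mu_m^{\rho,\rho'}$ by $O(m^{-1/2+6\delta}\Psi_m)$. There are at most $Q^4=m^{4\delta}$ pairs, and $10\delta<\frac12$. So all these differences together contribute $O(\mathfrak M_1f)$.

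The operator $\pi(\widetilde\mu)$ has the central factor $\chi_L(\theta-\rho')$. Since $2N^5\le2m^{10\delta}\le L$, the multiplier $K$ equals $1$ on the support of this factor. Also $K$ commutes with $S$. Hence
\[
|\pi(\widetilde\mu)Sf|=|\pi(\widetilde\mu)SKf|\lesssim\mathfrak M_N(SKf).
\]
The operator $SK$ depends on $(\rho,\rho')$ but not on $m$. There are at most $N^2$ pairs with least common denominator $N$. By \eqref{MN} and \eqref{gauss},
\[
\Bigl\|\sup_{m>n^{100}}\Bigl|\sum_{\rho,\rho'\in\mathcal R_m}\pi(\mu_m^{\rho,\rho'})f\Bigr|\Bigr\|_{\ell^p(E)}
\lesssim\Bigl(1+\sum_{N>N_0}N^{2-\eta n/4}\Bigr)\|f\|_{\ell^p(E)}.
\]
The sum is bounded uniformly for $n\ge16/\eta$. This proves the proposition, and with it Theorem \ref{sph}.
\end{proof}

\subsection{Proofs of Theorems \ref{main1} and \ref{main2}}

\begin{lemma}\label{ball}
For $n\ge2$ we have $\mathcal Mf\le M_S(M_cf)$.
\end{lemma}

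\begin{proof}
The ball $B_R$ is the disjoint union, over $0\le m\le R^2$, of the sets
\[
\{x:|x|^2=m\}\times\{t:|t|\le(R^4-m^2)^{1/2}\}.
\]
The average of $|f(g\,\cdot)|$ over such a set is at most $A_m(M_cf)(g)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
For $n\ge n_0(p,E)$, Theorem \ref{main2} follows from Lemma \ref{ball}, Theorem \ref{sph} and (L1).

Only finitely many $n$ remain, so constants may now depend on $n$. Put $F(hb)=|f(h)|$ for $h\in\Gamma_n$ and $b\in[0,1)^{2n+1}$. For $R<1$ the ball $B_R$ is a single point. For $R\ge1$ its cardinality is comparable to $R^{2n+2}$, and $b^{-1}B_R\,[0,1)^{2n+1}$ lies in a continuous Kor\'anyi ball of radius $C(n)R$. Hence $\mathcal Mf(h)$ is at most $C(n)$ times the continuous maximal function of $F$ at $hb$. The first part of Theorem \ref{cont} completes the proof.

Theorem \ref{main1} is the case $E=\ell^q$.
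\end{proof}

\begin{proof}[Proof of Corollary \ref{corZ}]
Take a finitely supported $f$ on $\Z^{2n}$ and finitely many values of $m$. Let $f_T(x,t)=f(x)\one\{|t|\le T\}$. There is $T_0$, independent of $T$, such that $A_mf_T(x,t)=\sigma_mf(x)$ for these $m$, all $x$, and $|t|\le T-T_0$. Apply Theorem \ref{sph} to $f_T$, divide by $T^{1/p}$, and let $T\to\infty$. This proves the statement about spheres.

A ball in $\Z^{2n}$ is a union of spheres. A ball in $\Z^{2n}\times\Z$ is a union of products of spheres with centred intervals, as in Lemma \ref{ball}. This gives the statement about balls for $d\ge2n_0$. The remaining dimensions are covered by (L1).
\end{proof}

\subsection*{Concluding remarks}
Lemma \ref{ball} uses only that the balls have the form $\{|t|\le\psi(|x|)\}$. So Theorems \ref{main1} and \ref{main2} also hold for the gauges $(|x|^4+at^2)^{1/4}$ with fixed $a>0$, which include the normalisation of \cite{GG}. They hold as well for Carnot--Carath\'eodory balls intersected with $\Gamma_n$. Since $\Gamma_n$ is amenable, Calder\'on's transference principle turns all three main theorems into maximal ergodic inequalities, with the same constants, for measure-preserving actions of $\Gamma_n$.

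We have not determined the least admissible $n_0(p,E)$ in Theorem \ref{sph}. The argument does not treat word metrics or the endpoint $p=1$. It also does not cover general two-step nilpotent lattices, because Step 3 needs the commutator form to have large rank modulo every large integer.

\end{document}
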